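\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{Q}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Top}{top}

\begin{document}

\title[The isomorphism problem for computable fields]{The isomorphism problem for computable fields via Laurent series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calvert proved that the isomorphism problem for computable fields of any fixed characteristic is $\Sigma^1_1$ complete. His proof codes a graph in a field, and needs substantial algebra to get the graph back, especially in positive characteristic.

We give a short proof that is the same in every characteristic. A linear order is coded in one splitting field over a field of rational functions, and is recovered by looking at lowest terms of Laurent series. The same coding gives the Borel completeness of countable fields of each characteristic.
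\end{abstract}
\maketitle

\section{Introduction}

A class of structures has a useful classification only if there is some better test for isomorphism than a search through all functions. Goncharov and Knight \cite{gk} turned this into a measurement for computable structures. Write $\mathcal{A}_a$ for the computable structure, if there is one, whose atomic diagram is the $a$th c.e.\ set.

\begin{dfn}
For a class $K$, the \emph{isomorphism problem} $E(K)$ consists of the pairs $(a,b)$ such that $\mathcal{A}_a$ and $\mathcal{A}_b$ are isomorphic members of $K$.
\end{dfn}

For the classes in this paper, the condition $\mathcal{A}_a\in K$ is arithmetical, and so is the condition that a given function is an isomorphism. Hence $E(K)$ is $\Sigma^1_1$. It is \emph{$\Sigma^1_1$ complete} if, in addition, every $\Sigma^1_1$ set is many-one reducible to it. The main theorem of Calvert \cite[Theorem 3.4]{calvert} says that this happens for fields of each fixed characteristic.

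Calvert's proof is an effective version of the Friedman--Stanley coding of graphs in fields \cite{fs}. It depends on showing that certain radicals are missing from a composite of algebraically closed fields. He does this with branched coverings in characteristic $0$, and refers to \cite{abh,fs,shapiro} for other proofs, which are needed in positive characteristic.

There are other codings of graphs in fields. Fried and Koll\'ar \cite{fk}, Pr\"ohle \cite{prohle}, and Kaplan and Shelah \cite{ks} mark chosen elements by adjoining towers of roots, and must then work out which other elements have acquired such roots. Miller, Poonen, Schoutens, and Shlapentokh \cite{mpss} use function fields of curves of genus greater than one, and must control the rational maps between those curves. These codings also preserve information, such as the automorphism group, which is not needed for Calvert's theorem.

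In characteristic $0$ there is an easier route, through linear orders. Calvert \cite[Theorem 5.3]{calvert} codes an order in the orders of magnitude of a real closed field, using an argument that he credits to van den Dries. Gvozdevsky \cite[Section 4]{gv}, for a different purpose, codes an order in the value group of a henselian field of characteristic $0$. He recovers it with a comparability theorem for henselian valuations.

\begin{Q}
Is there an elementary coding of linear orders that works, effectively, in all characteristics at once?
\end{Q}

We give one. To declare that a monomial $t$ is infinitesimal, we adjoin all $\ell^n$th roots of $t-c$ for every nonzero constant $c$, where $\ell$ is a prime other than the characteristic. A nonconstant Laurent series with this property must really be infinitesimal. Thus every field embedding respects our declarations, and that is all we need to know about it. We never have to describe the elements that have roots, compute the degree of an extension, or construct a henselization.

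The closest earlier work is the pair of characteristic $0$ arguments just mentioned, and the use of orders of magnitude comes from there. Marking elements by towers of roots goes back to \cite{fk}. Detecting the units of a valuation by their roots is classical, and is familiar from the proof that $\mathbb{Q}_p$ has no nontrivial automorphism. The contribution here is a way of combining these ideas that leaves very little to verify.

Section 2 supplies the linear orders. Section 3 proves the theorem for fields. Beyond basic facts on ordinals and splitting fields, these two sections quote three classical theorems, of Kleene, Cantor, and Rabin, for that proof. Each is stated where it is used. Section 4 explains how the result for real closed fields fits the same pattern. The $\Pi^0_3$ completeness results of \cite{calvert} are separate, and we do not treat them.

\section{Linear Orders}

The $\Sigma^1_1$ completeness of isomorphism for linear orders is well known \cite{gk}. We need a version in which the negative instances do not even admit an embedding. It follows from a folklore property of exponentiation: $\omega^P$ is an ordinal when $P$ is well ordered, and otherwise it absorbs a second copy of itself.

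For a linear order $L$, let $\Z^{(L)}$ be the group of finitely supported functions $L\to\Z$. For $g\neq0$, let $\Top(g)$ be the largest $i$ with $g(i)\neq0$, and call $g$ positive if its value there is positive. This makes $\Z^{(L)}$ an ordered abelian group. Let $\omega^L$ be the ordered subset of functions with no negative values.

\begin{thm}\label{orders}
For every $\Sigma^1_1$ set $S\subseteq\omega$ there is a uniformly computable sequence of linear orders $L_n$ such that
\begin{enumerate}
\item if $n\in S$, then $L_n+L_n\simeq L_n$;
\item if $n\notin S$, then $L_n+L_n$ does not embed in $L_n$.
\end{enumerate}
\end{thm}

\begin{proof}
Kleene's normal form theorem, with the Kleene--Brouwer ordering of trees, gives uniformly computable linear orders $P_n$ such that $n\in S$ exactly when $P_n$ is not well ordered \cite[Chapter 16]{rogers}. Put $L_n=\omega^{P_n}$. If $P_n$ is well ordered of type $\alpha$, then the type of $L_n$ is the nonzero ordinal $\omega^\alpha$, and (2) follows.

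Otherwise, let $J$ be the set of points of $P_n$ at which an infinite descending sequence starts. This is a nonempty final segment with no least element. The countable order $D=\omega^J$ has a least element and no greatest element. It is also dense: given $f<g$, add $1$ to $f$ at a point of $J$ below $\Top(g-f)$. The order $D+D$ has the same properties. By Cantor's theorem, any two countable dense orders with a least and no greatest element are isomorphic, so $D+D\simeq D$. Since $L_n$ is obtained by replacing each point of $D$ with a copy of $\omega^{P_n\setminus J}$, we get (1).
\end{proof}

\section{Computable Fields of Any Characteristic}

Fix $p$, a prime or zero.

\begin{thm}[Calvert]\label{fields}
The isomorphism problem for computable fields of characteristic $p$ is $\Sigma^1_1$ complete.
\end{thm}

We first attach a field to each linear order and prove the one algebraic fact we need about it. Then we check that the field can be built computably.

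\subsection{Coding Orders in Fields: The Root Construction}

Let $k$ be the algebraic closure of the prime field of characteristic $p$, and fix a prime $\ell\neq p$. Given a linear order $L$, take independent variables $x_i$ for $i\in L$. The \emph{small monomials} of $L$ are
\[
x_j\quad(j\in L)\qquad\text{and}\qquad x_j/x_i^m\quad(i<_Lj,\ m\geq1).
\]

\begin{dfn}\label{F}
$F(L)$ is the splitting field over $k(x_i:i\in L)$ of the polynomials
\[
T^{\ell^n}-(t-c),
\]
where $t$ is a small monomial of $L$, $c\in k^\times$, and $n\geq1$.
\end{dfn}

By uniqueness of splitting fields, isomorphic orders give isomorphic fields. In the other direction we have the following.

\begin{prop}\label{emb}
If the field $F(L)$ embeds in $F(M)$, then the order $L$ embeds in $M$.
\end{prop}

The proof takes place among Laurent series. For each finite subset $i_1<\dots<i_r$ of $L$, form the iterated Laurent series field
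\[
k((x_{i_1}))((x_{i_2}))\cdots((x_{i_r})).
\]
Its elements can be written as formal sums $\sum_g c_gx^g$, where $c_g\in k$, $g\in\Z^{(L)}$, and $x^g=\prod_i x_i^{g(i)}$. Enlarging the finite subset gives a field extension, since $E\subseteq E((x))$, and since $E\subseteq E'$ implies $E((x))\subseteq E'((x))$. So the union of these fields is a field containing $k(x_i:i\in L)$. Call it $k((L))$.

Each nonzero $y\in k((L))$ has a least exponent $v(y)\in\Z^{(L)}$. To find it, take the lowest power of $x_{i_r}$ in $y$, then the lowest power of $x_{i_{r-1}}$ in its coefficient, and so on. Lowest terms of Laurent series multiply, so
\[
v(yz)=v(y)+v(z).
\]

\begin{lem}\label{series}
There is an embedding of $F(L)$ in $k((L))$ that fixes $k$ and each $x_i$.
\end{lem}

\begin{proof}
It suffices to show that each polynomial in Definition \ref{F} splits in $k((L))$. Put $N=\ell^n$. There is a power series $s(Z)=\sum_d s_dZ^d$ over $k$ with $s(Z)^N=Z-c$. Indeed, choose $s_0\in k$ with $s_0^N=-c$. For $d\geq1$, the coefficient of $Z^d$ in $s(Z)^N$ is $Ns_0^{N-1}s_d$ plus a polynomial in $s_0,\dots,s_{d-1}$. Since $Ns_0^{N-1}\neq0$, we can solve for each $s_d$ in turn.

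Now $s(x_j)$ lies in $k((x_j))$, and $s(x_j/x_i^m)$ lies in $k((x_i))((x_j))$. So for each small monomial $t$, the series $s(t)$ is an $N$th root of $t-c$ in $k((L))$. The other roots are its multiples by the $N$th roots of unity, which lie in $k$.
\end{proof}

From now on we regard $F(M)$ as a subfield of $k((M))$.

\begin{lem}\label{small}
If $\sigma:F(L)\to k((M))$ is any field embedding and $t$ is a small monomial of $L$, then $v(\sigma(t))>0$.
\end{lem}

\begin{proof}
Put $y=\sigma(t)$. We have $\sigma(k)=k$, because $\sigma$ permutes the roots of each nonzero polynomial over the prime field. So for every $c\in k^\times$, the element $y-c=\sigma(t-\sigma^{-1}(c))$ is nonzero and has an $\ell^n$th root for every $n$. Thus $v(y-c)$ is divisible in $\Z^{(M)}$ by every $\ell^n$, and therefore
\[
v(y-c)=0\qquad\text{for all }c\in k^\times.
\]
If $v(y)<0$, this fails for $c=1$. If $v(y)=0$, it fails when $c$ is the constant term of $y$. Hence $v(y)>0$.
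\end{proof}

\begin{proof}[Proof of Proposition \ref{emb}]
Let $\sigma:F(L)\to F(M)$ be an embedding, and put $\gamma_i=v(\sigma(x_i))$. Lemma \ref{small} says that every $\gamma_i$ is positive, and that
\[
\gamma_j>m\gamma_i\qquad\text{whenever }i<_Lj\text{ and }m\geq1.
\]
For such $i$ and $j$ we must have $\Top(\gamma_i)<_M\Top(\gamma_j)$, since otherwise a large multiple of $\gamma_i$ would exceed $\gamma_j$. So $h(i)=\Top(\gamma_i)$ defines an embedding of $L$ in $M$.
\end{proof}

\subsection{Computable Copies of the Fields}

The series were needed only to verify Proposition \ref{emb}. They play no part in the algorithm. Since we adjoin every root of each polynomial, the algorithm also has no choices to make.

\begin{prop}\label{comp}
From an index for a computable linear order $L$, we can compute an index for a computable copy of $F(L)$.
\end{prop}

\begin{proof}
Rabin \cite{rabin} proved that every computable field has a computable embedding into a computable algebraic closure. Apply this once, to the field of rational functions in $x_0,x_1,\dots$ over the prime field. We get a computable algebraically closed field $\Omega$ with a computable sequence of algebraically independent elements $x_i$. The subfield $k$ of $\Omega$ is c.e., as it consists of the roots of nonzero polynomials over the prime field.

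Given $L$, with universe contained in $\omega$, enumerate $k$, the $x_i$ for $i\in L$, and every $z\in\Omega$ that is a root of a polynomial in Definition \ref{F}. Closing under the field operations enumerates a copy of $F(L)$ inside $\Omega$. This copy is infinite. List it without repetition, and use the list to transfer its operations to $\omega$. All of this is uniform in $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fields}]
We saw in the introduction that the problem is $\Sigma^1_1$. Given a $\Sigma^1_1$ set $S$, take the orders $L_n$ of Theorem \ref{orders}. If $n\in S$, then $F(L_n+L_n)\simeq F(L_n)$. If $n\notin S$, then by Proposition \ref{emb} the first of these fields does not even embed in the second. By Proposition \ref{comp}, indices for the two fields can be computed from $n$. This is the required reduction.
\end{proof}

\subsection{Borel Completeness}

The proof of Theorem \ref{fields} is finished. The coding in \cite{calvert,fs} is also injective on isomorphism types, and a few more lines show that ours is too.

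\begin{prop}\label{inj}
If $F(L)\simeq F(M)$, then $L\simeq M$.
\end{prop}

\begin{proof}
Let $\sigma$ be an isomorphism, and define $\gamma_i$ and $h$ as in the proof of Proposition \ref{emb}. We show that each $j\in M$ lies in $h(L)$. The element $x_j$ of $F(M)$ is algebraic over $k(\sigma(x_i):i\in L)$. So there is a nontrivial $k$-linear relation among products $x_j^d\,\sigma(x^g)$ with distinct pairs $(d,g)$. The lowest term must cancel, so two of these products have the same least exponent. That is,
\[
(d-d')\,v(x_j)=\sum_i\bigl(g'(i)-g(i)\bigr)\gamma_i
\]
for some $(d,g)\neq(d',g')$. Here $g\neq g'$, since otherwise $d=d'$ as well. The $\gamma_i$ have distinct tops, so the right side is nonzero and its top lies in $h(L)$. The top of the left side is $j$.
\end{proof}

\begin{cor}[Friedman--Stanley]
The class of countable fields of characteristic $p$ is Borel complete.
\end{cor}

\begin{proof}
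The algorithm of Proposition \ref{comp} works with any linear order on $\omega$ as an oracle, and so defines a continuous map. By Proposition \ref{inj}, this map reduces isomorphism of linear orders to isomorphism of fields. The class of countable linear orders is Borel complete \cite{fs}.
\end{proof}

\section{Real Closed Fields}

In a real closed field the ordering already identifies the infinitesimals, so it can take the place of Lemma \ref{small}. The construction below is the one in \cite{calvert}, with the variables inverted. We include it because Theorem \ref{orders} removes the need to list all orders of magnitude in the field.

\begin{thm}[Calvert]
The isomorphism problem for computable real closed fields is $\Sigma^1_1$ complete.
\end{thm}

\begin{proof}
Order $\mathbb{Q}(x_i:i\in L)$ by giving each nonzero polynomial the sign of its lowest coefficient, and let $R(L)$ be the real closure. Isomorphic orders give isomorphic fields.

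If $E$ is real closed, then so is the Puiseux series field $\bigcup_d E((x^{1/d}))$, ordered by the sign of the lowest coefficient \cite[Section 2.6]{bpr}. Repeat the definition of $k((M))$ with $\mathbb{R}$ in place of $k$ and Puiseux series in place of Laurent series. The result is a real closed ordered extension of $\mathbb{Q}(x_i:i\in M)$, so it contains a copy of $R(M)$. Exponents now lie in $\mathbb{Q}^{(M)}$, ordered as before, and a nonzero $y$ is infinitesimal exactly when $v(y)>0$.

An embedding $\sigma:R(L)\to R(M)$ preserves squares, and hence the order. Each small monomial $t$ is infinitesimal in $R(L)$, so $v(\sigma(t))>0$. The proof of Proposition \ref{emb} now shows that $L$ embeds in $M$.

Finally, let $L$ be computable. Add constants $x_i$ for $i\in L$ to the theory of real closed fields, together with axioms giving the sign of each integer polynomial in them. By Tarski's effective quantifier elimination, this theory is complete and decidable, uniformly in $L$. The effective Henkin construction gives a computable model. Its elements algebraic over $\mathbb{Q}(x_i:i\in L)$ form a c.e.\ copy of $R(L)$, which we transfer to $\omega$ as in Proposition \ref{comp}. So the fields $R(L_n+L_n)$ and $R(L_n)$, with $L_n$ from Theorem \ref{orders}, give the reduction.
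\end{proof}

The two constructions differ only in how they force a monomial to be infinitesimal. The real closed field does so with its ordering, which requires characteristic $0$. The field $F(L)$ does so with roots of $t-c$, which requires only a prime different from $p$.

\end{document}
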